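\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\def\del{\partial}
\def\bC{\mathbb C}
\def\bR{\mathbb R}
\def\bcp{\mathbb C\mathbb P}
\def\mR{\mathcal R}
\def\kt{\mathfrak t}

\begin{document}

\title{The Wang--Zhu Soliton has Positive Ricci Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on a compact non-Einstein K\"ahler--Ricci soliton of complex dimension two, orbifolds included, the ratio of the two Ricci eigenvalues attains its minimum only at zeros of the soliton vector field. The sign and the optimal pinching of the Ricci curvature can therefore be computed without knowing the metric. We deduce that the Wang--Zhu soliton on the two-point blow-up of $\bcp^2$ has positive Ricci curvature. Hence so does every smooth compact shrinking K\"ahler--Ricci soliton surface, and we find the best Ricci pinching constant valid for all of them.
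\end{abstract}

\maketitle

\section{The Ricci positivity problem}

A \emph{gradient K\"ahler--Ricci soliton} is a connected K\"ahler manifold or orbifold $(M,g,\omega,J)$ with a real function $f$ such that
\begin{equation}\label{soliton}
\Ric+\Hess f=\lambda g
\end{equation}
for a constant $\lambda$. The Hessian of $f$ is then $J$--invariant, so the \emph{soliton field} $X=\nabla^{1,0}f$ is holomorphic. The soliton is \emph{shrinking} if $\lambda>0$, and in that case we always scale the metric so that $\lambda=1$.

In complex dimension two, the smooth compact shrinking solitons are classified. They live on del Pezzo surfaces, and each del Pezzo surface carries exactly one up to automorphisms~\cite{TZ1,TZ2}. By Tian's theorem~\cite{Tian}, this soliton is K\"ahler--Einstein with two exceptions. The first is the soliton of Koiso~\cite{Koiso} and Cao~\cite{Cao} on the blow-up of $\bcp^2$ at one point. It is obtained by solving an ODE and is known to have positive Ricci curvature, see~\cite[Example 1.4]{CaoSurvey}. The second is the soliton of Wang and Zhu~\cite{WZ} on the blow-up of $\bcp^2$ at two points. It comes from an existence theorem for a real Monge--Amp\`ere equation. It has been approximated numerically~\cite{HW}, but no formula for it is known and, to our knowledge, it has remained open whether its Ricci curvature is positive.

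The usual tensor maximum principle does not decide this question. Non-negative Ricci curvature is preserved by the K\"ahler--Ricci flow on surfaces under an additional condition on the curvature operator~\cite{PS}, but not in general~\cite{Maximo}. Moreover, compact shrinking solitons with some negative Ricci curvature do exist, both on orbifold surfaces and on smooth threefolds, see Section~\ref{sectTORIC}.

We answer the question and determine the exact pinching. On a K\"ahler surface the Ricci tensor has two eigenvalues $r_1\leq r_2$, each of real multiplicity two. Let $c=0.4347\ldots$ be the unique positive solution of
\begin{equation}\label{eqc}
(2-c^2)e^{c}+2(1+c)e^{-2c}=4 .
\end{equation}

\begin{theorem}\label{theoMAIN}
The Wang--Zhu soliton has positive Ricci curvature. More precisely, every smooth compact shrinking K\"ahler--Ricci soliton of complex dimension two satisfies
\begin{equation}\label{mainbounds}
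\Ric>\frac38\,g\qquad\mbox{and}\qquad \frac{r_1}{r_2}\geq\frac{1-c}{1+c}\approx 0.394 .
\end{equation}
Equality in the second estimate occurs only on the Wang--Zhu soliton, and there at exactly two points.
\end{theorem}

The constant $3/8$ is not optimal.

Xu and Zhang~\cite{XZ} recently proved that a complete shrinking gradient K\"ahler--Ricci soliton with $\Ric\geq0$ is the product of a flat $\bC^k$ and a compact shrinking soliton with $\Ric\geq 0$. They ask whether the compact factor has positive Ricci curvature. By Theorem~\ref{theoMAIN} it does when it is a surface, and every compact shrinking soliton surface occurs as such a factor. The two results combine as follows.

\begin{corollary}\label{coroCOMPACT}
A smooth complete shrinking gradient K\"ahler--Ricci soliton of complex dimension two is compact if and only if its Ricci curvature is positive. In complex dimension three, the non-compact ones with $\Ric\geq0$ are exactly $\bC^3$, $\bC^2\times\bcp^1$ and the products of $\bC$ with the soliton of a del Pezzo surface.
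\end{corollary}

If a Fano manifold admits a soliton, then the normalized K\"ahler--Ricci flow starting at any metric in $2\pi c_1$ converges smoothly to it, up to automorphisms. This is due to Dervan and Sz\'ekelyhidi~\cite{DS}, extending~\cite{TZ3}. Thus, although the flow need not preserve non-negative Ricci curvature on surfaces, we obtain the following.

\begin{corollary}\label{coroFLOW}
On a del Pezzo surface, every solution of the normalized K\"ahler--Ricci flow in the class $2\pi c_1$ has positive Ricci curvature for all sufficiently large times.
\end{corollary}

\subsection{Technical introduction}

Theorem~\ref{theoMAIN} comes from a localization principle that requires no toric symmetry and holds on orbifolds.

\begin{definition}
Let $Z$ be the zero set of the soliton field $X$. The \emph{weights} at $p\in Z$ are the eigenvalues of the linearization of $X$ at $p$, computed in a uniformizing chart if $p$ is an orbifold point. They are real, and on a surface we denote them by $w_1(p)\geq w_2(p)$.
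\end{definition}

The linearization of $X$ at $p\in Z$ is the complex Hessian of $f$. On a shrinking soliton surface, \eqref{soliton} therefore gives
\begin{equation}\label{riccionZ}
r_1(p)=1-w_1(p),\qquad r_2(p)=1-w_2(p)\qquad (p\in Z).
\end{equation}
The weights depend only on the holomorphic vector field $X$, which can be found without solving \eqref{soliton}, see~\cite{TZ2} and Lemma~\ref{lemTORIC}. In the compact case the scalar curvature is positive, so $r_2>0$ everywhere.

\begin{theorem}\label{theoLOCAL}
Let $(M,g,f)$ be a compact shrinking K\"ahler--Ricci soliton orbifold of complex dimension two, with $f$ non-constant, and put
$$\delta=\min_{p\in Z}\frac{1-w_1(p)}{1-w_2(p)}.$$
Then $r_1/r_2>\delta$ on $M\setminus Z$. In particular,
\begin{itemize}
\item[(1)] $\Ric>0$ on $M$ if and only if all the weights are smaller than $1$;
\item[(2)] $\Ric\geq0$ on $M$ if and only if all the weights are at most $1$.
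\end{itemize}
When $\Ric\geq0$, the scalar curvature has no critical point outside $Z$, and
\begin{equation}\label{lowerbound}
\Ric\geq \frac{\delta}{1+\delta}\,\min_{Z}\,(2-w_1-w_2)\;g .
\end{equation}
\end{theorem}

The proof combines two known ideas. The first is to apply the maximum principle to the Ricci tensor divided by the scalar curvature. It goes back to Hamilton~\cite{Hamilton} and was used on compact solitons by Ivey~\cite{Ivey} and by Eminenti, La Nave and Mantegazza~\cite{ELM}. In real dimension four it produces a Weyl curvature term without a sign. The second is the observation of Munteanu and Wang~\cite{MW} that, on a four-dimensional soliton, the whole curvature tensor is controlled by $\Ric$ and $\nabla\Ric$ wherever $\nabla f\neq0$. Our contribution is an exact identity in the K\"ahler case, Proposition~\ref{propIDENTITY}. It shows that the term without a sign is linear in the gradient of the very quotient being estimated. This term is thus a drift, and it is singular only along $Z$.

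Section~\ref{sectBG} fixes the notation and recalls the soliton identities. The equation for the pinching is derived in Section~\ref{sectEQ}, and Theorem~\ref{theoLOCAL} is proved in Section~\ref{sectCOMPACT}. In Section~\ref{sectTORIC} we read the weights off the moment polytope, prove Theorem~\ref{theoMAIN}, and show that it extends neither to orbifolds nor to threefolds. Section~\ref{sectSASAKI} treats Sasaki--Ricci solitons in dimension five.

\section{Background on K\"ahler--Ricci solitons}\label{sectBG}

We write $\omega=\sqrt{-1}\,g_{i\bar j}\,dz_i\wedge d\bar z_j$ and compute in unitary frames, summing over repeated indices. Indices on a function denote covariant derivatives. In holomorphic normal coordinates the curvature is $R_{i\bar jk\bar l}=-\del_k\del_{\bar l}g_{i\bar j}$, and $R_{i\bar j}=R_{i\bar jk\bar k}$. Equation~\eqref{soliton} reads
\begin{equation}\label{solitonC}
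R_{i\bar j}+f_{i\bar j}=\lambda\delta_{ij},\qquad f_{ij}=0 .
\end{equation}

We regard $r=(R_{i\bar j})$ as a Hermitian matrix. Its eigenvalues are those of the Riemannian Ricci tensor, and
$$S=\tr r=\tfrac12\Scal .$$
For a real function $u$, let $\del u$ be the column vector $(u_k)$. Matrices act on column vectors by $(Av)_k=A_{k\bar l}v_l$, and $\langle v,v'\rangle=v_k\overline{v'_k}$. The curvature acts on Hermitian matrices by
$$\mR(A)_{k\bar l}=R_{i\bar jk\bar l}A_{j\bar i}.$$
The matrix $\mR(A)$ is Hermitian, and the symmetries of the curvature give
\begin{equation}\label{symR}
\tr(\mR(A)B)=\tr(A\,\mR(B)),\qquad \mR(I)=r .
\end{equation}
On functions and tensors we use the operators
$$\Delta=\tfrac12(\nabla_k\nabla_{\bar k}+\nabla_{\bar k}\nabla_k),\qquad
\Delta_f=\Delta-\tfrac12(f_k\nabla_{\bar k}+f_{\bar k}\nabla_k).$$
For real functions, $\Delta_f(uu')=u\Delta_fu'+u'\Delta_fu+2\re\langle\del u,\del u'\rangle$.

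The next two lemmas are standard and hold in any complex dimension $n$. We include the proofs to fix the signs.

\begin{lemma}\label{lemIDENT}
On a gradient K\"ahler--Ricci soliton we have, at each point and for every Hermitian matrix $A$,
\begin{align}
\tr(A\nabla_kr)&=(\mR(A)\,\del f)_k, & \del S&=r\,\del f,\label{first}\\
\Delta_fr&=\lambda r-\mR(r), & \Delta_fS&=\lambda S-\tr r^2 .\label{second}
\end{align}
\end{lemma}

\begin{proof}
Commuting derivatives and using \eqref{solitonC}, we get
\begin{equation}\label{gradRic}
\nabla_kR_{i\bar j}=-\nabla_k\nabla_{\bar j}f_i=-\nabla_{\bar j}\nabla_kf_i+R_{i\bar jk\bar l}f_l=R_{i\bar jk\bar l}f_l .
\end{equation}
This is the first formula of \eqref{first}, and the second is the case $A=I$. Now apply $\nabla_{\bar k}$ to \eqref{gradRic}. The Bianchi identity gives $\nabla_{\bar k}R_{i\bar jk\bar l}=\nabla_{\bar l}R_{i\bar j}$, and $f_{l\bar k}=\lambda\delta_{lk}-R_{l\bar k}$. Hence
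$$\nabla_{\bar k}\nabla_kr=f_l\nabla_{\bar l}r+\lambda r-\mR(r).$$
The Hermitian part of this equation is the first formula of \eqref{second}. The second is its trace, by \eqref{symR}.
\end{proof}

\begin{lemma}\label{lemSCAL}
On a compact shrinking soliton orbifold, $S>0$. If $S$ is constant, then so is $f$.
\end{lemma}

\begin{proof}
The trace of \eqref{solitonC} is $\Delta f=n-S$. If $S$ is constant, evaluating at a maximum and at a minimum of $f$ gives $S=n$. Then $\Delta f=0$, and $f$ is constant by Hopf's strong maximum principle~\cite[Theorem 3.5]{GT}.

At a minimum point of $S$, \eqref{second} gives $S\geq\tr r^2\geq0$. Thus $S\geq0$ and $\Delta_fS-S\leq0$ on $M$. By the strong maximum principle, either $S>0$ or $S\equiv0$. The latter is impossible, because a constant $S$ equals $n$.
\end{proof}

\section{An equation for the Ricci pinching}\label{sectEQ}

This section is local. The constant $\lambda$ is arbitrary and the complex dimension is two. The key use of the dimension is the following elementary fact.

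\begin{lemma}\label{lemALG}
If $E$ and $N$ are trace-free Hermitian $2\times2$ matrices and $v\in\bC^2$, then
$$\tr(EN)\,|v|^2=2\re\langle Ev,Nv\rangle .$$
\end{lemma}

\begin{proof}
By the Cayley--Hamilton theorem, a trace-free $2\times2$ matrix $A$ satisfies $A^2=\frac12\tr(A^2)I$. Polarizing gives $EN+NE=\tr(EN)I$. Apply both sides to $v$ and take the inner product with $v$.
\end{proof}

Put $\tau=\frac12(r_2-r_1)$. This function is continuous everywhere and smooth on the open set $\{\tau>0\}$. On that set we can write
\begin{equation}\label{decomp}
r=\frac S2\,I+\tau N,\qquad \tr N=0,\qquad N^2=I,
\end{equation}
where $N$ is a smooth Hermitian tensor. Since $\nabla_{\bar k}N$ is the adjoint of $\nabla_kN$, the function
$$q=\tfrac12\tr(\nabla_kN\,\nabla_{\bar k}N)$$
is non-negative and vanishes exactly where $\nabla N=0$.

\begin{proposition}\label{propIDENTITY}
Let $(M,g,f)$ be a gradient K\"ahler--Ricci soliton of complex dimension two. On the open set where $S>0$, $\tau>0$ and $\del f\neq0$, the function $h=\tau/S$ satisfies
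\begin{equation}\label{KEY}
\Delta_fh+2\re\left\langle\del h,\ \frac{\del S}{S}+\frac{\tau N\del f}{|\del f|^2}\right\rangle=q\,h .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{symR} and \eqref{decomp}, $\tr\mR(N)=\tr(Nr)=2\tau$. So we may write
\begin{equation}\label{defW}
\mR(N)=\tau I+W,\qquad \tr W=0 .
\end{equation}
Differentiating $\tr N^2=2$ once and twice gives
\begin{equation}\label{derN}
\tr(N\nabla N)=0,\qquad \tr(N\Delta_fN)=-2q .
\end{equation}

We first compute the gradient of $h$. From \eqref{decomp} and \eqref{derN} we have $\tr(N\nabla_kr)=2\tau_k$. Hence \eqref{first} yields
$$2\,\del\tau=(\tau I+W)\,\del f,\qquad \del S=\Big(\frac S2\,I+\tau N\Big)\del f .$$
In the combination $2S\,\del h=2\,\del\tau-2h\,\del S$ the multiples of the identity cancel, because $hS=\tau$. We obtain
\begin{equation}\label{gradh}
2S\,\del h=E\,\del f,\qquad\mbox{where}\quad E=W-\frac{2\tau^2}{S}\,N .
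\end{equation}
The matrix $E$ is Hermitian and trace-free.

We turn to the second derivatives. Again from \eqref{decomp} and \eqref{derN},
$$\tr(N\Delta_fr)=2\Delta_f\tau-2q\tau .$$
On the other hand, \eqref{second}, \eqref{symR} and \eqref{defW} give
$$\tr(N\Delta_fr)=2\lambda\tau-\tr(\mR(N)\,r)=2\lambda\tau-\tau S-\tau\tr(WN).$$
Comparing the two expressions, and using $\tr r^2=\frac12S^2+2\tau^2$ in \eqref{second}, we find
$$\frac{\Delta_f\tau}{\tau}=\lambda-\frac S2-\frac12\tr(WN)+q,\qquad
\frac{\Delta_fS}{S}=\lambda-\frac S2-\frac{2\tau^2}{S}.$$
Since $\tr(EN)=\tr(WN)-4\tau^2/S$, the difference of these two quantities is $q-\frac12\tr(EN)$. The product rule for $\tau=hS$ now gives
\begin{equation}\label{laph}
\Delta_fh+2\re\Big\langle\del h,\frac{\del S}{S}\Big\rangle
=h\Big(\frac{\Delta_f\tau}{\tau}-\frac{\Delta_fS}{S}\Big)=qh-\frac h2\tr(EN).
\end{equation}
Finally, by Lemma~\ref{lemALG} and \eqref{gradh},
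$$\frac h2\tr(EN)=h\,\frac{\re\langle E\del f,N\del f\rangle}{|\del f|^2}
=2\tau\,\frac{\re\langle\del h,N\del f\rangle}{|\del f|^2}.$$
Substituting this into \eqref{laph} proves \eqref{KEY}.
\end{proof}

\begin{rem}
Let $\Delta_g=\tr_g\Hess$ and let $\Ric_0$ be the trace-free Ricci endomorphism. Then $h=|\Ric_0|/\Scal$, and in Riemannian notation \eqref{KEY} becomes
$$\Delta_gh+g\Big(\nabla h,\ 2\nabla\log\Scal-\nabla f+\frac{4\Ric_0(\nabla f)}{|\nabla f|^2}\Big)=2qh\geq0 .$$
The constant $\lambda$ does not appear. The same equation therefore holds on steady and expanding solitons, wherever $\Scal>0$, $\Ric_0\neq0$ and $\nabla f\neq0$.
\end{rem}

\section{The compact case}\label{sectCOMPACT}

In this section $(M,g,f)$ is a compact shrinking soliton orbifold of complex dimension two, and $f$ is not constant. All local arguments take place in uniformizing charts. The set $Z$ is not empty, since it is the critical set of $f$. It is a proper analytic subset, so $M\setminus Z$ is connected and dense. By Lemma~\ref{lemSCAL}, $h=\tau/S$ is a continuous non-negative function on all of $M$, and
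\begin{equation}\label{ratio}
\frac{r_1}{r_2}=\frac{1-2h}{1+2h}.
\end{equation}

\begin{lemma}\label{lemNONCONST}
The function $h$ is not constant.
\end{lemma}

\begin{proof}
Suppose that $h\equiv m$. If $m=0$, then $g$ is Einstein and $S$ is constant by Schur's lemma. This contradicts Lemma~\ref{lemSCAL}, so $m>0$. At a maximum point of $f$ we have $\Hess f\leq0$, hence $r_1\geq1$. By \eqref{ratio}, $m<\frac12$.

Equation \eqref{KEY} gives $q=0$, that is $\nabla N=0$, on $M\setminus Z$. There $r=\frac S2(I+2mN)$, and so
$$\nabla_kr=\frac{S_k}{2}\,(I+2mN).$$
At a given point, choose a unitary frame in which $N=\mathrm{diag}(-1,1)$. The matrices $\nabla_kr$ are then diagonal. The Bianchi identity $\nabla_kR_{i\bar j}=\nabla_iR_{k\bar j}$ gives
$$\tfrac12(1-2m)S_2=\nabla_2R_{1\bar1}=\nabla_1R_{2\bar1}=0,\qquad
\tfrac12(1+2m)S_1=\nabla_1R_{2\bar2}=\nabla_2R_{1\bar2}=0 .$$
Thus $S$ is constant, which again contradicts Lemma~\ref{lemSCAL}.
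\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoLOCAL}]
Let $m$ be the maximum of $h$ on $M$. By Lemma~\ref{lemNONCONST}, $m>0$. The set
$$K=\{p\in M\setminus Z\mid h(p)=m\}$$
is closed in $M\setminus Z$. Near a point of $K$ we have $\tau>0$ and $\del f\neq0$. There, by Proposition~\ref{propIDENTITY}, $h$ is a smooth subsolution of an elliptic operator with smooth coefficients and no zeroth order term. The strong maximum principle shows that $h=m$ near that point. So $K$ is also open.

If $K$ were not empty, it would be all of the connected dense set $M\setminus Z$, and $h$ would be constant on $M$. This is excluded by Lemma~\ref{lemNONCONST}. Hence $h$ attains its maximum only on $Z$. By \eqref{ratio} and \eqref{riccionZ}, the minimum of $r_1/r_2$ on $M$ equals $\delta$, and $r_1/r_2>\delta$ on $M\setminus Z$. Since $r_2>0$, statements (1) and (2) follow.

Assume now that $\Ric\geq0$, so that $\delta\geq0$. On $M\setminus Z$ the matrix $r$ is positive definite, and therefore $\del S=r\,\del f\neq0$. The minimum of $S$ is thus attained on $Z$, where $S=2-w_1-w_2$. The inequality $r_1\geq\delta r_2$ is equivalent to $r_1\geq\frac{\delta}{1+\delta}S$, and \eqref{lowerbound} follows.
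\end{proof}

\section{Ricci curvature of toric solitons}\label{sectTORIC}

Let $M$ be a compact toric orbifold of complex dimension $n$, with torus $T$ and $\kt=\mathrm{Lie}\,T$. Let $u_1,\dots,u_d\in\kt$ be the labelled inward normals of its moment polytope. Each vertex gives an invariant uniformizing chart $\bC^n$, in which the $n$ normals at that vertex generate the rotations of the coordinates. These charts cover $M$. When $M$ is Fano, it carries a $T$--invariant shrinking soliton, by Wang--Zhu~\cite{WZ} for manifolds and Shi--Zhu~\cite{SZ} for orbifolds. We set
$$P=\{\mu\in\kt^*\mid 1+\langle u_k,\mu\rangle\geq0,\ k=1,\dots,d\}.$$
The following description of the soliton field is well known~\cite{Donaldson,WZ}. We recall the argument, because the normalization matters here.

\begin{lemma}\label{lemTORIC}
Let $(g,f)$ be a $T$--invariant shrinking soliton on $M$, and let $a\in\kt$ be the unique critical point of the strictly convex proper function
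$$V(a)=\int_Pe^{-\langle a,\mu\rangle}\,d\mu .$$
At a vertex of $P$ with normals $u_{k_1},\dots,u_{k_n}$, write $a=\sum_j\alpha_ju_{k_j}$. Then $\alpha_1,\dots,\alpha_n$ are the weights at every zero of $X$ in the corresponding chart, and the origin of the chart is such a zero.
\end{lemma}

\begin{proof}
On the open orbit, $\omega=\sqrt{-1}\,\del\bar\del\phi(t)$, where $t_j=\log|z_j|^2$ and $\phi$ is strictly convex. The moment map is $\mu=\nabla\phi$. The function $f$ is $T$--invariant, so $X=\sum_j a_jz_j\del/\del z_j$ with $a=(D^2\phi)^{-1}\nabla_tf$. The $a_j$ are real and holomorphic, hence constant. Thus $f=\langle a,\mu\rangle$ up to a constant.

By \eqref{solitonC}, the function $f-\phi-\log\det D^2\phi$ is affine in $t$. After adding an affine function to $\phi$, we have
$$e^{-\langle a,\nabla\phi\rangle}\det D^2\phi=e^{-\phi}.$$
In the chart at a vertex, $\det(g_{i\bar j})=e^{-\sum_jt_j}\det D^2\phi$ is smooth and positive. So $\phi+\sum_jt_j$ extends smoothly to the chart, and $\mu_j=-1$ on $\{z_j=0\}$. The image of $\mu$ is therefore $P$. Changing variables,
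$$\int_P\mu\,e^{-\langle a,\mu\rangle}d\mu=\int_{\bR^n}\nabla\phi\;e^{-\phi}\,dt=0,$$
so $a$ is the critical point of $V$. In the chart at a vertex, $X$ is the linear field $\sum_j\alpha_jz_j\del/\del z_j$, which proves the claim about the weights.
\end{proof}

On a toric surface, the constant $\delta$ of Theorem~\ref{theoLOCAL} is thus a minimum over the vertices of $P$.

\subsection{The Wang--Zhu pentagon}

The blow-up of $\bcp^2$ at two points has normals $\pm(1,0)$, $\pm(0,1)$ and $(-1,-1)$, so that
$$P=\{|\mu_1|\leq1,\ |\mu_2|\leq1,\ \mu_1+\mu_2\leq1\}.$$

\begin{lemma}\label{lemC}
Equation \eqref{eqc} has a unique positive solution $c$. It satisfies $\frac37<c<\frac12$, and the critical point of $V$ is $a=(-c,-c)$.
\end{lemma}

\begin{proof}
The polygon is symmetric under the exchange of $\mu_1$ and $\mu_2$. By uniqueness, $a=(-c,-c)$, where $c$ is the unique critical point of the strictly convex function
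$$v(s)=V(-s,-s)=\int_{-2}^1(2-|x|)\,e^{sx}\,dx=\frac{(1+s)e^s+e^{-2s}-2}{s^2}.$$
Differentiating, we get
$$s^3v'(s)=4-(2-s^2)e^s-2(1+s)e^{-2s}.$$
So the positive solutions of \eqref{eqc} are the positive critical points of $v$. It remains to check that $v'(\frac37)<0<v'(\frac12)$. From $e^{1/2}<1.649$ and $e^{-1}<0.368$ we obtain
$$\tfrac74\,e^{1/2}+3e^{-1}<3.99<4,$$
and hence $v'(\frac12)>0$. From $1.535<e^{3/7}<1.5351$ we obtain $e^{-6/7}>0.4243$ and
$$\tfrac{89}{49}\,e^{3/7}+\tfrac{20}{7}\,e^{-6/7}>2.7880+1.2122>4,$$
and hence $v'(\frac37)<0$.
\end{proof}

\begin{proposition}\label{propWZ}
The Wang--Zhu soliton satisfies
$$\frac{r_1}{r_2}\geq\frac{1-c}{1+c},\qquad 4-2c\leq\Scal\leq4+4c,\qquad
\Ric\geq\frac{(1-c)(2-c)}{2}\,g>\frac38\,g .$$
The first inequality is an equality exactly at the two fixed points lying over the vertices $(1,-1)$ and $(-1,1)$. Both bounds on the scalar curvature are attained.
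\end{proposition}

\begin{proof}
We expand $a=(-c,-c)$ in the normals at each vertex and use Lemma~\ref{lemTORIC} and \eqref{riccionZ}. Up to the exchange of $\mu_1$ and $\mu_2$, the result is
$$
\begin{array}{c|c|c|c|c}
\mbox{vertex}&\mbox{normals}&(w_1,w_2)&(r_1,r_2)&S\\ \hline
(-1,-1)&(1,0),\ (0,1)&(-c,-c)&(1+c,\,1+c)&2+2c\\
(1,-1)&(-1,0),\ (0,1)&(c,-c)&(1-c,\,1+c)&2\\
(1,0)&(-1,-1),\ (-1,0)&(c,0)&(1-c,\,1)&2-c
\end{array}
$$
The set $Z$ consists of the three points over $(-1,-1)$, $(1,-1)$ and $(-1,1)$, together with the curve over the edge $\mu_1+\mu_2=1$. The last row applies along the whole of this curve. Since $0<c<1$, we find $\delta=\frac{1-c}{1+c}>0$, and on $Z$ this value is attained only over $(1,-1)$ and $(-1,1)$.

Theorem~\ref{theoLOCAL} gives the first inequality and its equality case. It also shows that the extrema of $\Scal=2S$ are attained on $Z$, where they can be read from the table. Finally $\frac{\delta}{1+\delta}=\frac{1-c}{2}$, so the last estimate follows from \eqref{lowerbound} and $c<\frac12$.
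\end{proof}

Numerically, $\frac12(1-c)(2-c)\approx0.442$.

\subsection{Trapezoids}

For an integer $b\geq1$, let $M_b$ be the toric orbifold with labelled normals $(1,0)$, $(0,1)$, $(1,1)$ and $-\frac1b(1,1)$, taken with respect to the lattice they generate. Its polygon is
$$P_b=\{\mu_1\geq-1,\ \mu_2\geq-1,\ -1\leq\mu_1+\mu_2\leq b\}.$$
The surface $M_1$ is the blow-up of $\bcp^2$ at one point, with the Koiso--Cao soliton. For $b\geq2$ we use the orbifold solitons of Calabi type, constructed explicitly on such trapezoids by Legendre and T{\o}nnesen-Friedman~\cite{LT}.

By symmetry, $a=(k_b,k_b)$, where $k_b$ is the unique zero of the strictly decreasing function
$$I_b(k)=\int_{-1}^bx(x+2)\,e^{-kx}\,dx .$$
Since $I_b(0)>0$, we have $k_b>0$. The set $Z$ consists of the two curves over the parallel edges. The weights are $(k_b,0)$ over $\mu_1+\mu_2=-1$ and $(0,-bk_b)$ over $\mu_1+\mu_2=b$.

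\begin{proposition}\label{propTRAP}
On $M_1$ we have $r_1/r_2\geq1-k_1>\frac25$ and $\Ric\geq(1-k_1)\,g$. For $b\geq2$, the Ricci tensor of the soliton on $M_b$ has a negative eigenvalue along a curve.
\end{proposition}

\begin{proof}
Using $\cosh\frac35<\frac65$ and $\sinh y\geq y$ for $y\geq0$, we get
$$I_1(\tfrac35)=2\int_0^1\Big(x^2\cosh\frac{3x}{5}-2x\sinh\frac{3x}{5}\Big)dx<0 .$$
Hence $0<k_1<\frac35$. It follows that $\delta=\min\{1-k_1,(1+k_1)^{-1}\}=1-k_1$ and $\min_ZS=2-k_1$. Theorem~\ref{theoLOCAL} gives the first claim.

A primitive of $x(x+2)e^{-x}$ is $-(x+2)^2e^{-x}$. For $b\geq2$ we therefore have $I_b(1)\geq I_2(1)=e-16e^{-2}>0$. So $k_b>1$, and $r_1=1-k_b<0$ over the edge $\mu_1+\mu_2=-1$.
\end{proof}

\subsection{Smooth surfaces}

\begin{proof}[Proof of Theorem~\ref{theoMAIN}]
By \eqref{solitonC}, $[\omega]=2\pi c_1(M)$, so $M$ is a del Pezzo surface. A Fano manifold carries at most one shrinking soliton up to automorphisms, K\"ahler--Einstein metrics included~\cite{TZ1,TZ2}. Every del Pezzo surface other than the blow-ups of $\bcp^2$ at one or two points admits a K\"ahler--Einstein metric~\cite{Tian}. There are thus three cases.

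If $g$ is K\"ahler--Einstein, then $r_1=r_2=1$. If $g$ is the Koiso--Cao soliton, then Proposition~\ref{propTRAP} gives $\Ric>\frac25g>\frac38g$ and
$$\frac{r_1}{r_2}>\frac25>\frac{1-c}{1+c},$$
where the last inequality is equivalent to $c>\frac37$. If $g$ is the Wang--Zhu soliton, then Proposition~\ref{propWZ} gives \eqref{mainbounds} and the two points of equality.
\end{proof}

\begin{rem}
Positivity fails in complex dimension three, already within the family of Koiso and Cao. The Fano manifold $\mathbb P(\mathcal O\oplus\mathcal O(2))\to\bcp^2$ has normals $(1,0,0)$, $(0,1,0)$, $(-1,-1,2)$ and $\pm(0,0,1)$. The symmetries permuting the first three normals force $a=(0,0,k)$, where $k$ is the zero of the decreasing function
$$k\mapsto\int_{-1}^1x(3+2x)^2e^{-kx}\,dx .$$
At $k=1$ this integral equals $20e-142e^{-1}>0$. Thus $k>1$, and by Lemma~\ref{lemTORIC} the Ricci tensor has the negative eigenvalue $1-k$ along the divisor $\mu_3=-1$.
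\end{rem}

\section{Sasaki--Ricci solitons in dimension five}\label{sectSASAKI}

The local leaf spaces of the Reeb foliation of a Sasaki $5$--manifold are K\"ahler surfaces. We call the structure a \emph{shrinking gradient Sasaki--Ricci soliton} if there is a basic function $f$ for which these surfaces satisfy \eqref{soliton} with $\lambda>0$. After a transverse homothety we may assume $\lambda=1$. Toric examples were constructed by Futaki, Ono and Wang~\cite{FOW}. When the Reeb field is irregular there is no quotient orbifold, but the critical set $Z$ of $f$ and the weights along it are still defined through the local leaf spaces.

\begin{proposition}
On a compact connected shrinking gradient Sasaki--Ricci soliton of dimension five with $f$ non-constant, all the conclusions of Theorem~\ref{theoLOCAL} hold for the transverse K\"ahler metric. In particular, the transverse Ricci curvature is positive if and only if all the weights are smaller than $1$.
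\end{proposition}

\begin{proof}
Lemma~\ref{lemIDENT} and Proposition~\ref{propIDENTITY} are local, so they hold on each local leaf space. The proofs of Lemmas~\ref{lemSCAL} and~\ref{lemNONCONST} and of Theorem~\ref{theoLOCAL} use only two further facts. The first is that $f$, $S$ and $h$ attain their extrema, which holds because they are continuous basic functions on a compact manifold. The second is that the complement of $Z$ is connected and dense. This holds because $Z$ is locally the preimage of a proper analytic subset of a leaf space.
\end{proof}

\end{document}
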